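# A Polynomial Potential for Dynamical Three-Field AdS/QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The background fields of a soft-wall AdS/QCD model should solve their own equations of motion. For the model with a dilaton, a chiral condensate and a glueball field, the potential has been known only approximately, with one term fitted afterward. We give a family of polynomial string-frame potentials that generate the background exactly and determine the chiral condensate. One member has precisely the ultraviolet and infrared limits sought by Bartz and Kapusta. We show that those limits imply a massless scalar for any potential. For the simplest member, in which the glueball field has a source, we prove that the coupled scalar spectrum has a mass gap above a sharp threshold in the quartic coupling. The spectra are asymptotically linear, and the pions are then the only massless states.

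## I. Introduction

Gauge/gravity duality relates strongly coupled gauge theories to classical gravity in a higher dimension [1]. Bottom-up AdS/QCD applies this idea to hadrons [2], and its soft-wall version obtains linear Regge trajectories from a dilaton that grows quadratically in the infrared [3]. The dilaton and chiral condensate are usually prescribed by hand. One then cannot ask whether the vacuum is stable, or how scalar mesons mix with glueballs.

Bartz and Kapusta [4] sought a potential that generates these fields, and added a glueball field to obtain a realistic axial-vector mass splitting. Their background satisfies three of the field equations to one part in $10^4$. The remaining equation requires an extra term in the potential, which they fitted numerically. The chiral condensate was an input, and the scalar sector was deferred. With Dhumuntarao, they later described finding a natural action as an open problem [5]. That paper gave exact potentials without a chiral field, reported a tachyon, and introduced branes to remove it.

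In this paper we solve the three-field problem with a polynomial potential and no branes. We first show that the infrared limit fixes the form of the simplest potential. We then prove that the required background exists, and bound the meson masses. Finally, we analyze the coupled fluctuations of the three scalars and the metric, and determine when they have a mass gap.

## II. Review and Motivation

The background action of [4] is, in the Einstein frame,

$$
\mathcal S=\frac1{16\pi G_5}\int d^5x\sqrt{-\tilde g}\left[\tilde R-\tfrac12(\partial\phi)^2-\tfrac12(\partial\chi)^2-\tfrac12(\partial G)^2-e^{2\phi/\sqrt6}V\right].\tag{1}
$$

Here $\chi$ is the chiral field, $G$ is the glueball field, $\Phi=\sqrt{3/8}\,\phi$ is the dilaton, and $V$ is the string-frame potential. The string-frame metric is required to be pure AdS of unit radius. Thus $\tilde g_{MN}=e^{2\mathcal A}\eta_{MN}$ with $e^{\mathcal A}=e^{-\phi/\sqrt6}/z$.

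A prime denotes $d/dz$, and a dot denotes $d/dt$ with $t=\ln z$. The field equations are

$$
\begin{aligned}
\dot\chi^2+\dot G^2&=\sqrt6\,(\ddot\phi+\dot\phi),\\
V&=-12+\tfrac12(\dot\chi^2+\dot G^2)-4\sqrt6\,\dot\phi-\tfrac32\dot\phi^2,\\
V_\phi&=4\sqrt6+3\dot\phi,\\
V_\chi&=\ddot\chi-\big(4+\sqrt{3/2}\,\dot\phi\big)\dot\chi,
\end{aligned}\tag{2}
$$

together with the last equation with $G$ in place of $\chi$. Linear trajectories with a constant axial-vector splitting require

$$
2\Phi\simeq\kappa z^2,\qquad \chi\simeq Az,\qquad G\simeq Bz\qquad(z\to\infty),\tag{3}
$$

and we impose the same limits on first derivatives. Equation (2) gives $(A,B)=\sqrt{12\kappa}\,(\cos\theta,\sin\theta)$. We write $c=\cot\theta$; the fit in [4] has $c^2\approx0.017$. The ultraviolet conditions used there, at zero quark mass, are

$$
\chi\simeq\Sigma z^3,\qquad G\simeq G_0z^4,\qquad \phi\simeq\tfrac{\sqrt6}{28}\Sigma^2z^6\qquad(z\to0).\tag{4}
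$$

Exact two-field potentials were found by Batell and Gherghetta [6] and by Kapusta and Springer [7]. These have $\theta=0$, and the chiral-limit potentials of [7] are nonpolynomial functions reconstructed from a chosen profile. Li and Huang [8] deform the metric instead of adding a field. Ballon-Bayona et al. [9] obtain spontaneous chiral symmetry breaking numerically, without back-reaction of the chiral field.

The idea that an infrared condition fixes the condensate appears in the work of Casero, Kiritsis and Paredes [10]. It is realized with back-reaction in V-QCD [11], which uses a Dirac–Born–Infeld action and computes its spectra numerically. We know of no earlier polynomial solution of (2) and (3) with $\chi\sim z^3$, and no proof of a scalar mass gap in such a model.

## III. Construction of Potential

We use the superpotential method [12], in the form adapted to a pure AdS string frame in [5, 6]. For any function $h(\chi,G)$, let

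$$
W=e^{\phi/\sqrt6}w,\qquad w=1+h-\frac{\phi}{\sqrt6},\qquad
V=18\,(h_\chi^2+h_G^2)+3(w-1)^2-12w^2 .\tag{5}
$$

Substitution shows that all of (2) follows from

$$
\dot\chi=6h_\chi,\qquad \dot G=6h_G,\qquad \dot\phi=\sqrt6\,(w-1).\tag{6}
$$

The dilaton that is regular at $z=0$ is

$$
2\Phi=3\bar h,\qquad w=1+h-\bar h,\qquad \bar h(z)=\frac1z\int_0^z h\,dz .\tag{7}
$$

Since $h$ increases along (6), we have $w\ge1$. It remains to choose $h$.

### A. Infrared Limit

Suppose that $h$ is a polynomial of degree at most four, even in each field, with $h(0,0)=0$. The behavior $\chi\sim z^3$ fixes one coefficient, leaving

$$
h=\tfrac14\chi^2+\tfrac p{12}G^2+\mu\chi^4+\mu_1\chi^2G^2+\mu_2G^4 .
$$

Then

$$
\frac{\dot\chi}{\chi}=3+12(2\mu\chi^2+\mu_1G^2),\qquad
\frac{\dot G}{G}=p+12(\mu_1\chi^2+2\mu_2G^2).\tag{8}
$$

By (3), both expressions tend to 1 while $G\to\infty$ and $\chi/G\to c$. Dividing by $G^2$ gives $\mu_1=-2\mu c^2$ and $\mu_2=\mu c^4$. The quartic terms therefore form a perfect square, and

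$$
c^2\frac{\dot\chi}{\chi}+\frac{\dot G}{G}=3c^2+p\tag{9}
$$

holds identically. Its infrared limit gives $p=1-2c^2$. For a given $\theta$, only $\mu$ remains free.

### B. Ultraviolet Limit

The ultraviolet exponent of $G$ can be raised by adding a linear term inside the square. Our potential is (5) with

$$
\boxed{\,h=\frac{\chi^2}{4}+\frac{1-2c^2}{12}\,G^2+\mu\,\big(\chi^2-c^2G^2-bG\big)^2\,}\tag{10}
$$

where $0<c^2\le\frac12$, $\mu>0$ and $b\ge0$. The potential $V$ is a polynomial of degree eight. It is even in $\chi$, so it extends to the matrix field $X$ through $\chi^2=2\,\mathrm{Tr}\,X^\dagger X$. Its expansion begins

$$
V=-12+4\sqrt6\,\phi-\tfrac32\phi^2-\tfrac32\chi^2+\tfrac12p(p-4)G^2+\cdots,\qquad p=1-2c^2+12\mu b^2 .\tag{11}
$$

The chiral field has the required mass, $m_X^2=-3$. We consider two cases.

* **Model I** has $b=0$. The field $G$ carries a source for an operator of dimension $4-p=3+2c^2$.
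* **Model II** has $12\mu b^2=3+2c^2$. Then $p=4$, and $G$ is the massless, sourceless field of [4].

It is convenient to trade $\mu$ for $k=288\mu c^2$.

## IV. Exact Solution

Define $p_0=1-2c^2$ and

$$
D=24\mu\,(c^2G^2+bG-\chi^2),\qquad \Gamma=c^2G+\tfrac12b .\tag{12}
$$

The flow (6) becomes

$$
\dot\chi=(3-D)\chi,\qquad \dot G=p_0G+\Gamma D,\tag{13}
$$

$$
\dot D=48\mu\left[(\chi^2+\Gamma^2)D+p_0G\Gamma-3\chi^2\right].\tag{14}
$$

We work in the quadrant $\chi,G>0$. If $D\le0$, then $\chi^2\ge G\Gamma$ and $24\mu\chi^2\ge-D$. If $D\ge3$, we use $24\mu\Gamma^2\ge c^2D$. Hence

$$
\dot D<-2D^2\quad(D\le0),\qquad \dot D\ge2c^2D^2\quad(D\ge3).\tag{15}
$$

A solution outside the strip $0<D<3$ must therefore leave the quadrant or diverge at finite $z$. The chirally symmetric solution $\chi=0$, $G>0$ also diverges at finite $z$, because it has $\dot G\ge24\mu c^4G^3$.

Inside the strip both fields increase, at most exponentially in $t$. Take a segment of large constant $G$ that crosses the strip. By (15) the flow crosses both edges transversally and outward. The initial points that exit through $D=0$, and those that exit through $D=3$, thus form disjoint, nonempty, open subsets of the segment. Since the segment is connected, some solution never exits.

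Followed backward, this solution cannot cross either edge or the invariant line $\chi=0$. The closure of the strip meets $G=0$ only at the origin, which is also its only fixed point. By monotonicity, the solution tends to the origin as $z\to0$ and to infinity, with $\chi/G\to c$, as $z\to\infty$.

There is only one such orbit. In the strip, the slope

$$
\frac{d\chi}{dG}=\frac{(3-D)\chi}{p_0G+\Gamma D}
$$

increases with $\chi$ at fixed $G$, so the separation of two orbits cannot decrease. But the width of the strip in $\chi$ tends to zero as $G\to\infty$.

To find the infrared limit, rewrite (14) as

$$
\dot D=48\mu\left[(\chi^2+\Gamma^2)(D-2)+R\right],\qquad R=(c^2-\tfrac12)bG+\tfrac12b^2+\frac{D}{24\mu}.
$$

Because $D$ is bounded, we may integrate from infinity:

$$
2-D(t)=\int_t^\infty48\mu R(s)\exp\Big[-\int_t^s48\mu(\chi^2+\Gamma^2)\Big]ds .\tag{16}
$$

It follows that $|2-D|\le\sup_{s\ge t}|R|/(\chi^2+\Gamma^2)=O(1/\chi)$. It also follows that $D<2$ everywhere when $b=0$. Now $\chi$ grows exponentially in $t$, so $\frac{d}{dt}\ln(\chi/z)=2-D$ is integrable, and $\chi/z$ has a limit $A>0$. Equation (13) gives $\chi'\to A$ and $G'\to B=A/c$. Finally $h\simeq(A^2+B^2)z^2/12=\kappa z^2$, and (7) gives the rest of (3).

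In the ultraviolet with $p>0$, the origin is a hyperbolic source, so the fields vanish exponentially as $t\to-\infty$. Then $D$ is integrable, and $\chi\simeq\Sigma z^3$ with $\Sigma>0$. Also

$$
\frac d{dt}\ln(Gz^{-p})=O(G)-24\mu\Gamma\,\frac{\chi^2}{G}.\tag{17}
$$

The sign of the last term shows that $Gz^{-p}$ stays bounded away from zero as $z\to0$. That term is therefore $O(z^{6-p})$, and $G\simeq G_0z^p$ with $G_0>0$. For $p=4$, Eq. (7) gives the dilaton in (4).

The case $p=0$ is Model I at $c^2=\frac12$. There (13) gives $\chi G^2\propto z^3$ and $\chi/G\to0$, so $\dot G\simeq6\mu G^3$. The field $G$ is massless and runs like an asymptotically free coupling, $G^{-2}\simeq12\mu\ln(1/z)$.

We have established our first result. *In Models I and II, up to a rescaling of $z$, exactly one solution of (6) and (7) has $\chi,G>0$ for all $z>0$. It solves every equation in (2) and has the infrared limit (3). In Model II it also has the ultraviolet limit (4). The condensate is nonzero and is determined by the potential and the scale $\kappa$.*

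For comparison with data, we also realize exactly the chiral profile fitted in [4],

$$
\chi(z)=\Sigma z^3e^{-s}+Az\,(1-e^{-s}),\qquad s=(\beta_2z)^4 .\tag{18}
$$

Here $\Sigma=(286\ \mathrm{MeV})^3$, $\beta_2=274$ MeV and $A<200$ MeV. We read $2\sqrt\kappa=860$ MeV from the $\rho$ masses in [4]. Differentiation gives

$$
|\chi'|\le1.7\,\Sigma/\beta_2^2+2.5A<1.1\ \mathrm{GeV}<\sqrt{12\kappa}.
$$

Therefore $G(z)=\int_0^z(12\kappa-\chi'^2)^{1/2}dz$ has an analytic inverse $Z(G)$. Let $F(G)$ and $\nu(G)$ be the values of $\chi$ and $z\chi'/\chi$ at $z=Z(G)$. Adapting the reconstruction idea of [7], we define **Model III** by

$$
h=\kappa Z^2+\frac{\nu}{12}(\chi^2-F^2)+\mu(\chi^2-F^2)^2 .\tag{19}
$$

On the curve $\chi=F(G)$ we have $6h_\chi=z\chi'$ and $6h_G=z(12\kappa-\chi'^2)/G'=zG'$. Thus (18) is an exact solution, with $2\Phi=\kappa z^2$ at every $z$. This $h$ is not polynomial, but it is analytic and even, and has $p=1$.

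## V. Vector and Axial-Vector Spectra

The squared masses are the eigenvalues of [3, 4]

$$
H_V=Q_V^\dagger Q_V,\qquad H_A=H_V+\frac{g_5^2\chi^2}{z^2},\qquad Q_V=\partial_z+\Phi'+\frac1{2z}.\tag{20}
$$

In all three models the Schrödinger potentials behave as $3/(4z^2)$ and $\kappa^2z^2$ at the two ends. The solution of $Q_V\psi=0$ is not normalizable. Both spectra are therefore discrete and positive, with $m_n^2\simeq4\kappa n$. The axial mass term tends to the constant $4\kappa\delta$, where $\delta=3g_5^2\cos^2\theta$.

Model III retains the fit of [4]. The dilaton used there is switched on by the factor $1-e^{-(\beta_1z)^{10}}$, with $\beta_1=3.04$ GeV. Its $2\Phi$ lies below $\kappa z^2$ by less than $0.013$. The Rayleigh quotients depend on the dilaton only through the weight $e^{-2\Phi}$ in numerator and denominator. By the min–max principle, every mass differs by less than $0.7\%$ between the two backgrounds.

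Model I is close to a closed-form background when $c$ is small. Put $f=\chi^2/(Az)^2$ and $u=k\kappa z^2$. Equation (9) integrates to $G^2=B^2z^2f^{-c^2}$, so

$$
\frac{d\ln f}{d\ln u}=2-D,\qquad D=\frac{u\,(f^{-c^2}-f)}{1+c^2},\qquad 0<f<1 .\tag{21}
$$

At $c=0$ this reads $\frac{d}{du}(u^2e^{-u}/f)=-u^2e^{-u}$. Integration from infinity gives

$$
f_0(u)=\frac{u^2}{u^2+2u+2}.\tag{22}
$$

For $c>0$, convexity gives $f^{-c^2}-1\ge c^2(1-f)$, so $D\ge u(1-f)$. The same integration then yields $f\ge f_0$.

For an upper bound, set $\hat f=f^{1+c^2}$ and $\hat u=uf^{-c^2}/(1+c^2)$. These obey

$$
\frac{d\ln\hat f}{d\ln\hat u}=\frac{(1+c^2)(2-D)}{1-c^2(2-D)}\ge2-D=2-\hat u(1-\hat f).
$$

Hence $\hat f\le f_0(\hat u)\le f^{-2c^2}f_0(u)$. Together the two bounds give

$$
f^{1+3c^2}\le f_0\le f,\qquad\text{and so}\qquad 0\le f-f_0\le 3c^2/e .\tag{23}
$$

To control the dilaton, let $J=u(f^{-c^2}-1)$. Then $(1+c^2)D=J+u(1-f)$, and convexity gives $J\ge c^2D$. From (10),

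$$
k(h-\kappa z^2)=J-c^2D\,(3-\tfrac12D),\qquad\text{so}\qquad -2c^2D\le k(h-\kappa z^2)\le J .\tag{24}
$$

Assume $c^2\le\frac18$, and put $r^4=1+\sqrt2/u$. We have $1/f_0\le r^8$ and $r^4-1\ge14(r-1)^2$. Therefore $J\le8c^2u(r-1)\le2.6c^2\sqrt u$. Since $u(1-f_0)\le\sqrt u$, we also have $D\le1.2\sqrt u$. Inserting these bounds into $z\Phi'=\frac32(h-\bar h)$ gives $|\Phi'-\kappa z|\le6c^2\sqrt{\kappa/k}$.

This is a bounded change in $Q_V$, so the min–max principle gives, for every $n\ge1$,

$$
\big|m_{V,n}-2\sqrt{\kappa n}\big|\le6c^2\sqrt{\kappa/k}.\tag{25}
$$

Likewise, $m_{A,n}$ lies within the same distance of the interval from $2\sqrt{\kappa\varepsilon_n}$ to $2\sqrt{\kappa(\varepsilon_n+3c^2\delta/e)}$. Here $\varepsilon_n$ are the eigenvalues of

$$
-x\Psi_{xx}+x\Psi_x+\delta f_0(kx)\Psi=\varepsilon\Psi,\qquad x=\kappa z^2 .\tag{26}
$$

For orientation, take $k=1$, $\delta=3$, $g_5^2=4\pi^2$ and $2\sqrt\kappa=860$ MeV. Then $c^2=0.026$, and the bound (25) is 67 MeV. The profile (22) has $\Sigma=Ak\kappa/\sqrt2=(314\ \mathrm{MeV})^3$, close to the value used as input in [4].

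To first order in $\delta$, $\varepsilon_n=n+\delta\langle f_0\rangle_n$, where the average has weight $xe^{-x}[L^{(1)}_{n-1}(x)]^2/n$. Since $f_0=1-2\,\mathrm{Re}\,(x+\zeta)^{-1}$ with $\zeta=1+i$, the averages reduce to the tabulated constant $\zeta e^\zeta E_1(\zeta)=0.673321+0.147864i$. Table I lists the results.

| $n$ | $\langle f_0\rangle_n$ | $a_1$ estimate (MeV) | $a_1$ data quoted in [4] (MeV) |
|---|---|---|---|
| 1 | 0.347 | 1228 | 1230 |
| 2 | 0.499 | 1608 | 1647 |
| 3 | 0.579 | 1872 | 1930 |
| 4 | 0.630 | 2087 | 2096 |
| 5 | 0.666 | 2275 | 2270 |

*Table I. First-order estimates from (26). They are not converged eigenvalues: mixing with the second level alone lowers the first mass to 1173 MeV. None of our conclusions depends on them.*

## VI. Pseudoscalar Sector

Let $\pi$ be the phase of $X$ and $\xi$ the longitudinal part of the axial field. With $\alpha=e^{-2\Phi}/z$ and $\gamma=e^{-2\Phi}\chi^2/z^3$, their equations are [2, 4]

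$$
(\alpha\xi')'+g_5^2\gamma\,(\pi-\xi)=0,\qquad m^2\alpha\xi'=g_5^2\gamma\,\pi' .\tag{27}
$$

At $m^2=0$ there is a solution $\pi=1$, $\xi=1-\Psi_0$. Here $\Psi_0$ minimizes $\int(\alpha\Psi'^2/g_5^2+\gamma\Psi^2)\,dz$ subject to $\Psi(0)=1$. The minimum is the norm of the mode. It is finite because $\gamma$ is integrable, so the pion is massless.

For the other modes, $Y=\alpha\xi'$ satisfies

$$
-\gamma\,(Y'/\gamma)'+\frac{g_5^2\chi^2}{z^2}\,Y=m^2Y .\tag{28}
$$

This operator is positive with weight $1/\gamma$. Its Schrödinger potential behaves as $15/(4z^2)$ and $\kappa^2z^2$ at the two ends. The excited pions therefore form a massive tower with asymptotic slope $4\kappa$. The $0.7\%$ comparison between Model III and the background of [4] applies to (28) as well.

## VII. Scalar Sector

The fluctuations of $\varphi=(\phi,\chi,G)$ mix with the metric. The gauge-invariant variables are $a=\delta\varphi-\dot\varphi\,\delta\mathcal A/\dot{\mathcal A}$. Berg, Haack and Mück [13] derived their equation for any superpotential flow. In our normalization, with $dy=e^{\mathcal A}dz$, it is

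$$
(\partial_y+4\partial_y\mathcal A+N)(\partial_y-N)\,a+e^{-2\mathcal A}m^2a=0,\qquad N_{ij}=6\Big(W_{ij}-\frac{W_iW_j}{W}\Big).\tag{29}
$$

Set $\psi=z^{-3/2}e^{-\Phi}a$ and use $\dot{\mathcal A}=-w$. Equation (29) becomes

$$
Q^\dagger Q\,\psi=m^2\psi,\qquad Q=\partial_z+\frac Sz,\qquad S=\tfrac32w-M,\qquad M_{ij}=6w\,\partial_i\partial_j\ln w .\tag{30}
$$

Physical modes are square integrable in $z$ and carry no sources, which corresponds to the Friedrichs extension. The factorization excludes tachyons, as is known for superpotential flows in general [14]. Massless modes are not excluded, and they often survive when there are several scalars [15].

We first show that the spectrum is discrete. The Schrödinger potential is the matrix $\mathcal V=(S^2+S-\dot S)/z^2$. As $z\to0$, we have $M\to\mathrm{diag}(-1,3,p)$ and $\dot S\to0$, so

$$
z^2\mathcal V\to\mathrm{diag}\left(\tfrac{35}4,\ \tfrac34,\ (\tfrac32-p)(\tfrac52-p)\right).
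$$

This is positive definite in all three models.

As $z\to\infty$, the Hessian of $6h$ is $48\mu\,nn^T+O(1)$. The vector $n$ is $(0,\chi,-\Gamma)$ in Models I and II, and $(0,\chi,-FF_G)$ in Model III. In each case $48\mu|n|^2\simeq2k\kappa z^2$, and $n/|n|$ has a limit $\hat n$. The remaining part of $M$, namely $-6\nabla w\nabla w^T/w$, is bounded. Differentiating along the flow gives $\dot S=O(z^2)$. Since $\frac32w\simeq\kappa z^2$,

$$
\mathcal V=\kappa^2z^2\left[(1-2k\,\hat n\hat n^T)^2+o(1)\right].
$$

For $k\ne\frac12$, we can thus bound $\mathcal V$ above and below by three decoupled radial oscillators plus constants. Their frequencies can be taken arbitrarily close to $\kappa$, $\kappa$ and $|2k-1|\kappa$. The spectrum is discrete, and the number of states below $m^2$ is

$$
\mathcal N(m^2)\simeq\frac{m^2}{4\kappa}\left(2+\frac1{|2k-1|}\right).\tag{31}
$$

The choice $k=1$ gives three towers with the slope of the $\rho$ trajectory.

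A massless mode must obey $Q\psi=0$, that is, $\dot a=Ma$. Consider $\Omega=a_\chi\dot G-a_G\dot\chi$. The $\chi$ and $G$ components of $\nabla w$ are parallel to $(\dot\chi,\dot G)$, so the term $\nabla w\nabla w^T$ drops out of $\dot\Omega$. What remains is

$$
\dot\Omega=6\,(h_{\chi\chi}+h_{GG})\,\Omega .\tag{32}
$$

If $\Omega\neq0$, then $\ln|\Omega|\simeq k\kappa z^2$. Since $|\Omega|\le O(z)\,|a|$, this implies $|\psi|\ge\exp[(k-\frac12+o(1))\kappa z^2]$. For $k>\frac12$, a normalizable mode must therefore have $\Omega=0$.

The solutions with $\Omega=0$ form a two-dimensional space, spanned by

$$
a^{(1)}=\frac{\dot\varphi}{w},\qquad a^{(2)}=\frac{\nabla\ln w}{z}.\tag{33}
$$

To verify them, let $e_\phi=(1,0,0)$ and use

$$
\dot\varphi=6\nabla w+\sqrt6\,w\,e_\phi,\qquad Me_\phi=\sqrt6\,\nabla\ln w,\qquad \frac d{dt}\nabla\ln w=\frac{M\dot\varphi}{6w}.
$$

Near the boundary $a^{(1)}\to0$, while $a^{(2)}_\phi\simeq-1/(\sqrt6z)$. No combination containing $a^{(2)}$ is normalizable. The only remaining candidate has norm

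$$
\int_0^\infty\frac{e^{-2\Phi}}{z^3w^2}\,\big(\dot\phi^2+\dot\chi^2+\dot G^2\big)\,dz .\tag{34}
$$

This diverges at $z=0$ for $0\le p\le1$ and converges for $p=4$.

We have established our second result. *For $k>\frac12$, the coupled scalar spectrum of Models I and III is discrete and strictly positive. Model II has exactly one massless scalar, and its other scalars have positive $m^2$.*

The threshold cannot be lowered. Because $M$ has the limiting eigenvalue 3, some solution of $\dot a=Ma$ is $O(z^{3-\epsilon})$ at the boundary. No solution grows faster than $\exp[(k+o(1))\kappa z^2]$. For $0<k<\frac12$ there is therefore a normalizable massless mode.

The massless scalar of Model II cannot be removed by choosing another potential. The mode $a^{(1)}=-\dot\varphi/\dot{\mathcal A}$ is generated by rescaling $z$, so it solves the massless equation for any $V$. Conditions (3) and (4) make (34) finite. It is the Goldstone boson of scale invariance, familiar from other sourceless flows [16]. A gapped three-field model must therefore relax (4), as Models I and III do.

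Equations (30) and (34), with $\chi$ omitted, also apply to the braneless models of [5]. The tachyon reported there was obtained by varying $G$ at fixed metric and dilaton. Once the mixing is included there is no tachyon, and the lowest scalar is massless.

Finally, tensor fluctuations obey (30) with $M=0$. Their only candidate zero mode, $z^{-3/2}e^{-\Phi}$, is not normalizable, so they too are massive.

## VIII. Conclusion

The potential defined by (5) and (10) replaces the approximate construction of [4] with a polynomial. Model II solves the problem as it was posed, and shows that its ultraviolet conditions carry a massless scalar. Model I removes that state when $k>\frac12$, and its form is the only one allowed for an even quartic $h$. With equal Regge slopes it has a single dimensionless parameter, $\theta$. Model III shows that the meson spectra fitted in [4] are compatible with an exact and gapped background.

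These results have limits. Stability is perturbative and refers to the field content of [4], which omits isovector scalars and the singlet pseudoscalar. Uniqueness holds among first-order flows with $\chi,G>0$ that extend to all $z$; we have not compared this vacuum with solutions that end at finite $z$. The low-lying masses of Model I still require an accurate numerical calculation. Because the polynomial contains no reference to $\Sigma$ or $\kappa$, it can be used unchanged to study nonzero quark mass and temperature.
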